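# Strong Consistency of Predictive Least Squares for General ARMA Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictive least squares (PLS) selects the model whose sequential least squares forecasts have the smallest accumulated squared error. Rissanen proposed it in 1986 for autoregressive moving average (ARMA) models and suggested that it estimates the orders consistently. We prove that PLS is strongly consistent over any finite set of candidate orders containing the true ones. The innovations may be martingale differences, and the fitted polynomials may have common factors and zeros on the unit circle. We also quantify the cost of overfitting. When the fitted moving average zeros are kept away from the circle, the excess error is almost surely asymptotic to an explicit multiple of $\log n$. Without that restriction, it is of larger order than $\log n$ as soon as both orders are too large.

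## 1 Introduction

ARMA models are a basic tool in econometrics, signal processing and control, and their two orders usually have to be chosen from the data; see Hannan and Deistler (1988) for the general theory. Information criteria do this by penalising the best in-sample fit (Hannan, 1980). PLS uses no penalty. It refits each model after every observation, forecasts the next one, and adds up the squared errors. It is the least squares form of the prequential principle (Dawid, 1984), and it is the quantity computed in any forecast comparison with an expanding window. Rissanen (1986) introduced PLS for ARMA models and suggested that it is consistent.

The theory is well developed for models that are linear in their parameters. For autoregressions, Wax (1988) proves weak consistency, and Hannan et al. (1989) and Hemerly and Davis (1989) prove strong consistency. Wei (1992) treats linear stochastic regression, and Ing (2007) autoregressions of infinite order. Closest to our problem, Gerencsér (1994) shows that the excess error of a correctly specified, identifiable ARMA$(p,q)$ model is asymptotic to $\sigma^2(p+q)\log n$. Veres (1990) and Lai and Lee (1997) give further consistency theorems for accumulated-error criteria under regularity conditions, the latter in a framework that includes ARMA models.

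The main difficulty arises when both orders are too large. The parameter is then not identified, and the least squares estimate can jump between distant minima. Its zeros can also approach the unit circle, so that a forecast depends on the whole sample that selected it. To our knowledge, the growth of PLS in this case has not been determined, and no consistency theorem covers the unrestricted least squares fit.

Let $(p_0,q_0)$ be the true orders, and call the excess of PLS over the sum of squared innovations the *regret*. Our results are the following.

1. We prove a stability inequality for sequential least squares. It compares the running forecast with that of an estimate frozen at an earlier time, and needs neither convexity nor uniqueness of the minimiser.
2. For $p\ge p_0$ and $q\ge q_0$, we find the almost sure limit of the regret divided by $\sigma^2\log n$. It equals $p+q$ if one of the orders is correct. If both are too large, it is an explicit Gaussian expectation when the moving average zeros are kept away from the circle, and is $+\infty$ otherwise.
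3. We deduce that PLS is strongly consistent, with or without restrictions on the zeros beyond the closed invertibility region. This confirms Rissanen's suggestion.

Section 2 sets out the assumptions and proves uniform almost sure bounds for the least squares criterion. Section 3 introduces PLS and proves the stability inequality. Sections 4 and 5 study the regret away from the unit circle and up to it. Section 6 contains the consistency theorem, and Section 7 concludes.

## 2 Asymptotics of the Least Squares Fit

A real polynomial with $V(0)=1$ factors as $V(z)=\prod_i(1-\alpha_iz)$. We call the $\alpha_i$ its *modes* and write $\operatorname{rad}V=\max_i|\alpha_i|$, with $\operatorname{rad}1=0$. The symbol $z$ also denotes the lag operator. Assumptions 1–3 are in force throughout.

**Assumption 1.** The sequence $\{\varepsilon_t\}_{t\ge1}$ is adapted to a filtration $\{\mathcal F_t\}_{t\ge0}$. For constants $\sigma^2>0$, $a>4$ and $C<\infty$,
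$$\mathbb E[\varepsilon_t|\mathcal F_{t-1}]=0,\qquad \mathbb E[\varepsilon_t^2|\mathcal F_{t-1}]=\sigma^2,\qquad \mathbb E[\,|\varepsilon_t|^a\,|\mathcal F_{t-1}]\le C.$$

**Assumption 2.** The data satisfy $A_0(z)y_t=B_0(z)\varepsilon_t$ for $t\ge1$, with $\mathcal F_0$-measurable initial values. The polynomials $A_0,B_0$ are coprime, have degrees $p_0,q_0$, equal $1$ at the origin, and have modes of modulus at most $\rho_0<1$.

**Assumption 3.** For fixed $\rho\in(\rho_0,1]$ and $\rho_A\in[\rho,\infty]$, the parameter space of the model with orders $(p,q)$ is
$$\Theta=\{(A,B):\ A(0)=B(0)=1,\ \deg A\le p,\ \deg B\le q,\ \operatorname{rad}A\le\rho_A,\ \operatorname{rad}B\le\rho\}.$$

The choice $\rho=\rho_A=1$ gives the closure of the set of causal invertible models. The choice $\rho_A=\infty$ leaves the autoregressive coefficients free.

For $\theta=(A,B)$, the residuals $e_t(\theta)$ solve $B(z)e_t=A(z)y_t$, with all values at times $t\le0$ replaced by zero. The estimate $\hat\theta_t$ is any $\mathcal F_t$-measurable element of $\Theta$ that minimises $\sum_{s\le t}e_s(\theta)^2$ whenever the minimum is attained.

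Until Section 6 we fix $(p,q)$ and take $\sigma=1$. Put $w_t=e_t(A_0,B_0)$. Then $w_t=\varepsilon_t+\mu_t$ for $t\ge1$, where $\mu_t$ is $\mathcal F_0$-measurable and decays geometrically. Conditioning on an event in $\mathcal F_0$ preserves Assumption 1. In proving almost sure statements we may therefore assume that $\sum_t|\mu_t|$ is bounded by a constant.

The letters $c,C$ denote positive non-random constants that may change from line to line. An $O(1)$ term in an almost sure statement may have a random bound. We use $\|\cdot\|$ for Euclidean, $\ell^2$ and operator norms. We often use the martingale strong law (Chow, 1965): a sum of martingale differences with total conditional variance $V_n$ is $o(V_n)+O(1)$, w.p. 1. In particular,
$$t^{-1}\sum_{s\le t}w_{s-i}w_{s-j}\to\mathbf 1\{i=j\},\qquad i,j\ge0,\quad\text{w.p. 1}. \tag{1}$$

### 2.1 Rational Filters

For $h=\sum_{j\ge1}h_jz^j$, define $\|h\|_t^2=\sum_{j\le t}h_j^2$ and
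$$g_s(h)=\sum_{j=1}^{s-1}h_jw_{s-j},\qquad S_t(h)=\sum_{s\le t}w_sg_s(h),\qquad N_t(h)=\sum_{s\le t}g_s(h)^2,\qquad M_t=2S_t-N_t.$$
We have $e_s(\theta)=w_s-g_s(h_\theta)$, where
$$h_\theta=1-\frac{AB_0}{BA_0}=\frac{BA_0-AB_0}{BA_0}. \tag{2}$$
Least squares therefore maximises $M_t$ over $\mathcal H=\{h_\theta:\theta\in\Theta\}$. We write
$$\hat h_t=h_{\hat\theta_t},\qquad G_t=M_t(\hat h_t),$$
and call $G_t$ the *in-sample gain*.

Let $\mathcal R_d(\rho')$ be the set of filters $P/V$, with $P,V$ real polynomials of degree at most $d$, $P(0)=0$, $V(0)=1$ and $\operatorname{rad}V\le\rho'$. Put $\mathcal R_d=\mathcal R_d(1)$. Differences of elements of $\mathcal R_d(\rho')$ lie in $\mathcal R_{2d}(\rho')$. Our statements about these classes hold for every fixed $d\ge1$. When discussing the model we take $d=p+q+p_0+q_0+1$, so that $\mathcal H\subset\mathcal R_d$.

**Lemma 1.**

(i) If $h\in\mathcal R_d$ and $d\le m\le t$, then $\|h\|_t\le C(t/m)^d\|h\|_m$.

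(ii) Fix $\rho_1<1$ and an integer $J\ge0$. Let $\mathcal S$ be a set of filters $h=P/V\in\mathcal R_d$ such that $\|h\|_t\le1$ and $V$ has at most $J$ pairs of non-real modes of modulus greater than $\rho_1$. For $t\ge3$ and $0<\delta\le1$, the set $\mathcal S$ contains a $\delta$-net for $\|\cdot\|_t$ of size at most $t^J(C\delta^{-1}\log t)^C$.

*Proof.* (i) Let $\alpha_1,\dots,\alpha_d$ be the modes of $V$, padded with zeros. Put $l=\lfloor m/d\rfloor$ and $V_l=\prod_i(1-\alpha_i^lz^l)$. Since $V$ divides $V_l$, the series $V_lh$ is a polynomial of degree at most $dl\le m$. Hence $\|V_lh\|\le2^d\|h\|_m$. The coefficients of $1/V_l$ up to degree $t$ have $\ell^1$-norm at most $(1+t/l)^d$. Young's inequality gives the claim.

(ii) Replace each mode $\alpha$ by a point $\alpha'$ of the closed unit disc such that
$$|\alpha-\alpha'|\le\delta\max(1-|\alpha'|,1/t),$$
keeping real modes real and conjugate pairs conjugate. Split the disc into dyadic annuli according to $1-|\alpha|$. This shows that $Ct/\delta^2$ points $\alpha'$ suffice for the whole disc, $C\delta^{-1}\log t$ for $[-1,1]$, and $C/\delta^2$ for $|\alpha|\le\rho_1$. Now
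$$\frac{1-\alpha z}{1-\alpha'z}-1=\frac{(\alpha'-\alpha)z}{1-\alpha'z}$$
has $\ell^1$-norm at most $\delta$ up to degree $t$. The new denominator $V'$ therefore satisfies $\|P/V'-P/V\|_t\le2^d\delta$.

For fixed $V'$, the filters $P/V'$ form a linear space of dimension $d$, in which a ball of bounded radius has a $\delta$-net of size $(C/\delta)^d$. We have thus covered $\mathcal S$ by the stated number of balls of radius $C\delta$. Decrease $\delta$ by a constant factor and keep one point of $\mathcal S$ from each ball that meets it. ∎

**Lemma 2.** Suppose that $\theta_i\in\Theta$ and $\|h_{\theta_i}\|_d\to0$. Then
$$r:=\min(p-p_0,\,q-q_0)\ge0.$$
The sequence $\theta_i$ is bounded, and each of its limit points has the form $(A_0U,B_0U)$, with $U$ in
$$\mathcal U=\{U:\ U(0)=1,\ \deg U\le r,\ \operatorname{rad}U\le\rho\}.$$
Consequently, given $\rho_1>\rho_0$, if $\|h_\theta\|_d$ is small enough then $B$ has at most $r$ modes of modulus greater than $\rho_1$.

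*Proof.* The coefficients of $B$ are bounded on $\Theta$. By (2), those of $BA_0-AB_0$ are at most $C\|h_\theta\|_d$. Hence $\theta_i$ is bounded and every limit point satisfies $AB_0=BA_0$. Coprimality gives the stated form and $r\ge0$. The last assertion follows from continuity of the modes. ∎

### 2.2 Uniform Bounds

Fix $b\in(1/a,1/4)$. By the Borel–Cantelli lemma, w.p. 1 the event $\Omega_t=\{\max_{s\le t}|w_s|\le t^b\}$ holds for all large $t$. For given $t$, put $\bar w_s=w_s\mathbf 1\{|w_s|\le t^b\}$, and regard $w$ and $\bar w$ as vectors in $\mathbb R^t$.

For a $t\times t$ matrix $H$, let $M(H)=2\langle w,Hw\rangle-\|Hw\|^2$. If $H$ is the lower triangular Toeplitz matrix of $h$, then $M(H)=M_t(h)$.

**Lemma 3.** The following hold for all large $t$, with $\lambda$, $v$ and $H$ non-random.

(i) If $\max_s|\lambda_s|\le t^{-1/4}$, then $\log\mathbb E\,e^{\langle\lambda,\bar w\rangle}=\frac12\|\lambda\|^2+O(t^{-1/4}\|\lambda\|^2+t^{b-1/4})$.

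(ii) If $\|v\|\le1$, then $\mathbb P[\,|\langle v,\bar w\rangle|>xt^b\,]\le Ce^{-x}$.

(iii) Let $H$ be strictly lower triangular with rows of norm at most $t^{-1/2}(\log t)^{C_1}$, where $C_1$ is fixed. Then $\mathbb P[\,\Omega_t,\ M(H)\ge2x\,]\le Ce^{-x}$ for $0\le x\le(\log t)^2$.

*Proof.* Let $\psi_s(u)=\log\mathbb E[e^{u\bar w_s}|\mathcal F_{s-1}]$. For bounded predictable $\lambda_s$,
$$\mathbb E\exp\sum_{s\le t}\{\lambda_s\bar w_s-\psi_s(\lambda_s)\}=1. \tag{3}$$
Since $ab>1$, the first two conditional moments of $\bar w_s$ are $\mu_s+O(t^{b-1})$ and $1+\mu_s^2+O(t^{2b-1})$. For $|u|\le t^{-b}$, Taylor's formula gives
$$|\psi_s(u)-u^2/2|\le C|u|^3+C|u|(|\mu_s|+t^{b-1}).$$
With $\lambda=\pm t^{-b}v$ we get $\sum_s\psi_s(\lambda_s)\le C$, and (ii) follows from (3). If $\max_s|\lambda_s|\le t^{-1/4}$, we get
$$\Big|\sum_s\psi_s(\lambda_s)-\tfrac12\|\lambda\|^2\Big|\le C_2t^{-1/4}\|\lambda\|^2+Ct^{b-1/4}, \tag{4}$$
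which with (3) proves (i).

For (iii), let $u_s=(H\bar w)_s$ if this is at most $t^{-1/4}$ in modulus, and $u_s=0$ otherwise. By (ii), $u=H\bar w$ outside an event of probability $Ct\exp\{-(\log t)^3\}$. Put $\vartheta=(1+2C_2t^{-1/4})^{-1}$. Applying (3) and (4) to $\lambda=\vartheta u$ gives
$$\mathbb E\exp\{\vartheta(\langle u,\bar w\rangle-\|u\|^2/2)\}\le C.$$
Markov's inequality finishes the proof, since $(1-\vartheta)x$ is bounded. ∎

To bound $N_t$ from below we use a block small-ball argument, in the manner of Simchowitz et al. (2018).

**Lemma 4.** There is $c_0>0$ such that, for all $u\ge0$, $m\ge1$ and $\mathcal F_u$-measurable $h$,
$$\mathbb P\Big[\sum_{s=u+1}^{u+2m}g_s(h)^2\ge\tfrac12m\|h\|_m^2\ \Big|\ \mathcal F_u\Big]\ge c_0.$$

*Proof.* Work conditionally on $\mathcal F_u$ and call the sum $X$. Each $g_s(h)$ is a constant plus $\sum_{j<s-u}h_j\varepsilon_{s-j}$. Hence $\mathbb EX\ge m\|h\|_m^2$. Burkholder's inequality gives $\mathbb Eg_s^4\le C(\mathbb Eg_s^2)^2$, so $\mathbb EX^2\le C(\mathbb EX)^2$ by Minkowski's inequality. Apply the Paley–Zygmund inequality. ∎

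**Proposition 1.** W.p. 1, for all large $t$ and all $h\in\mathcal R_d$:

(i) $\max_{s\le t+1}|g_s(h)|\le t^b(\log t)^3\|h\|_t$;

(ii) $N_t(h)\ge ct\|h\|_d^2$, and $t(\log t)^{-C}\|h\|_t^2\le N_t(h)\le Ct(\log t)^2\|h\|_t^2$;

(iii) $S_t(h)^2\le CN_t(h)\log t$.

*Proof.* By homogeneity, assume $\|h\|_t=1$. Lemma 1(ii) with $J=d$ gives a $t^{-4}$-net of this sphere of size $t^C$. On $\Omega_t$ we have $|g_s(h')|\le t\|h'\|_t$ for every filter $h'$ and $s\le t+1$. Passing to the nearest net point therefore changes $g_s$, $S_t$ and $N_t$ by $o(1)$, so it suffices to treat the net. Each union bound below is followed by the Borel–Cantelli lemma.

Part (i) follows from Lemma 3(ii) with $x=(\log t)^2$.

For the lower bounds in (ii), take $m=\lfloor t/(\log t)^2\rfloor$ and apply Lemma 4 to $\lfloor t/2m\rfloor$ consecutive blocks. The number of successes stochastically dominates a binomial variable with success probability $c_0$. Thus $N_t(h)\ge ct\|h\|_m^2$ outside an event of probability $\exp\{-c(\log t)^2\}$. Now use $\|h\|_m\ge\|h\|_d$ and Lemma 1(i).

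For the upper bound, Parseval's identity gives
$$N_t(h)\le\sup_\omega\Big|\sum_{s\le t}w_se^{is\omega}\Big|^2.$$
Apply Lemma 3(i) to $\lambda_s=\pm t^{-1/2}\cos s\omega$ and $\lambda_s=\pm t^{-1/2}\sin s\omega$ at $t^3$ equally spaced frequencies. On $\Omega_t$ the sum has derivative at most $t^{2+b}$ in $\omega$. The supremum is therefore eventually at most $Ct(\log t)^2$.

For (iii), Lemma 3(iii) shows that eventually $M_t(\lambda h)\le C\log t$ for all net points and all scalars $\lambda=\pm2^it^{-1/2}$ with $|i|\le C'\log\log t$. If $C'$ is large, then by (ii) one of these scalars has the sign of $S_t(h)$ and satisfies $\log t\le\lambda^2N_t(h)\le4\log t$. For this scalar $|\lambda S_t(h)|\le C\log t$, which gives (iii). ∎

**Proposition 2.** W.p. 1, the least squares minimum is attained for all large $t$, and for all large $t$:

(i) if $r<0$, then $G_t\le-ct$;

(ii) if $r\ge0$, then $0\le G_t\le C\log t$ and $t\|\hat h_t\|_t^2\le(\log t)^C$.

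*Proof.* Proposition 1 gives $M_t\le C(N_t\log t)^{1/2}-N_t$ and $N_t(h)\ge ct\|h\|_d^2$. By (2), $\|h_\theta\|_d\to\infty$ as $\theta\to\infty$ in the closed set $\Theta$. Hence $M_t$ attains its maximum. If $r<0$, Lemma 2 gives $\inf_{\mathcal H}\|h\|_d>0$, and (i) follows. If $r\ge0$, then $0\in\mathcal H$, so $G_t\ge0$. This forces $N_t(\hat h_t)\le C\log t$, and (ii) follows from Proposition 1. ∎

## 3 PLS and Stability of the Sequential Fit

The criterion of Rissanen (1986) is
$$\mathrm{PLS}_n(p,q)=\sum_{t=1}^ne_t(\hat\theta_{t-1})^2.$$
Put $\hat g_t=g_t(\hat h_{t-1})$, which is $\mathcal F_{t-1}$-measurable, and define
$$R_n=\mathrm{PLS}_n(p,q)-\sum_{t\le n}w_t^2=\sum_{t\le n}(\hat g_t^2-2w_t\hat g_t),\qquad T_n=\sum_{t\le n}\hat g_t^2.$$
The series $\sum_t(w_t^2-\varepsilon_t^2)$ converges w.p. 1, so $R_n$ is the regret up to $O(1)$. The martingale strong law and the bound $|\sum_{t\le n}\mu_t\hat g_t|\le C\sqrt{T_n}$ give
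$$R_n=(1+o(1))T_n+O(1),\quad\text{w.p. 1}. \tag{5}$$

Let $\Delta_t=G_t-M_t(\hat h_{t-1})$ be the gain from refitting at time $t$. It is non-negative for all large $t$, and
$$G_t-G_{t-1}=2w_t\hat g_t-\hat g_t^2+\Delta_t,\qquad \sum_{t\le n}\Delta_t=G_n+R_n. \tag{6}$$
This is the usual decomposition for "follow the leader" rules; see e.g. Kalai and Vempala (2005).

From here to the end of Section 5 we assume $r\ge0$. For $\eta\in(0,1]$, define strictly increasing times and blocks by
$$t_k=\lceil(1+\eta)^k/\eta\rceil,\qquad I_k=(t_k,t_{k+1}],\qquad k\ge0.$$
Then $t_{k+1}\le3t_k$ and $\log t_m\sim m\log(1+\eta)$. Constants do not depend on $\eta$ unless they carry it as a subscript.

For $t\in I_k$, let $f_t=g_t(\hat h_{t_k})$ be the forecast from the estimate frozen at the start of the block. Put
$$F_k=\sum_{t\in I_k}f_t^2,\qquad D_k=\sum_{t\in I_k}(\hat g_t-f_t)^2.$$

Suppose that two parameters fit almost equally well but forecast differently. The next innovations will then separate them, and refitting will produce a gain. By (6), the total of such gains is limited. The next result makes this precise through a discrete form of the Itô–Tanaka local time argument.

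**Proposition 3.** There is an absolute constant $C$ such that, for every $\eta$ and every $\delta\in(0,1/24]$, w.p. 1,
$$\sum_{k<m}\min(D_k,\delta^2)\le C\delta\,(G_{t_m}+T_{t_m})+O(1).$$

*Proof.* Put $x_t=\hat g_t-f_t$. Propositions 1(i) and 2(ii), with Lemma 1(i), show that $x_t\to0$, w.p. 1.

Within block $k$, define $\Gamma_t=G_t-M_t(\hat h_{t_k})$ for $t_k\le t\le t_{k+1}$. Then $\Gamma_{t_k}=0$, and $\Gamma_t\ge0$ if $k$ is large. The finitely many remaining blocks contribute $O(1)$. By (6),
$$\Gamma_t-\Gamma_{t-1}=2w_tx_t+f_t^2-\hat g_t^2+\Delta_t\le2\varepsilon_tx_t+v_t,\qquad v_t:=\mu_t^2+3x_t^2+\hat g_t^2+\Delta_t.$$

Let $\varphi(u)=\arctan(1+u)-\pi/4$. This function is increasing and $1$-Lipschitz, vanishes at $0$, has bounded third derivative, and satisfies $\varphi''\le-4/25$ on $[0,1]$. Hence
$$\varphi(\Gamma_t/\delta)-\varphi(\Gamma_{t-1}/\delta)\le u_t+v_t/\delta,\qquad u_t:=\varphi\Big(\frac{\Gamma_{t-1}+2\varepsilon_tx_t}{\delta}\Big)-\varphi\Big(\frac{\Gamma_{t-1}}\delta\Big). \tag{7}$$

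For $t\in I_k$, let $\chi_t$ be the indicator that $0\le\Gamma_s\le\delta$ for all $t_k\le s<t$. It is predictable. When $\chi_t=1$ and $t$ is large, Taylor's formula gives
$$\mathbb E[u_t|\mathcal F_{t-1}]\le-\frac{8x_t^2}{25\delta^2}+O\Big(\frac{|x_t|^3}{\delta^3}\Big)\le-\frac{x_t^2}{4\delta^2}.$$
Also $\mathbb E[u_t^2|\mathcal F_{t-1}]\le4x_t^2/\delta^2$. Put $X_m=\sum_{t_0<t\le t_m}\chi_tx_t^2$. The martingale strong law gives
$$\sum_{t_0<t\le t_m}\chi_tu_t\le-\frac{3X_m}{16\delta^2}+O(1).$$

Multiply (7) by $\chi_t$ and sum. In each block the left side telescopes to a non-negative number, which is at least $\varphi(1)$ if $\Gamma$ exceeds $\delta$ in that block. Let $E_m$ count such blocks among $k<m$. Since $3/\delta\le1/(8\delta^2)$, we obtain
$$\varphi(1)\delta^2E_m+\frac{X_m}{16}\le\delta\Big(T_{t_m}+\sum_{t\le t_m}\Delta_t\Big)+O(1).$$
Finally, $\sum_{k<m}\min(D_k,\delta^2)\le\delta^2E_m+X_m$, and (5)–(6) give $\sum_{t\le n}\Delta_t\le G_n+2T_n+O(1)$. ∎

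## 4 Asymptotics away from the Unit Circle

Define $Z_t=(Z_{t,j})_{j\ge1}$ by $Z_{t,j}=t^{-1/2}\sum_{s\le t}w_sw_{s-j}$, so that $S_t(h)=\sqrt t\,\langle h,Z_t\rangle$. Let $Z$ be a sequence of independent standard normal variables. Fix $\bar\rho\in(0,1)$, and let $\mathbb B$ be the sequence space with norm $|x|_*=\sum_j\bar\rho^{\,j}|x_j|$. Put
$$Y_k=\max_{t_k\le t\le t_{k+1}}|Z_t|_*+t_k^{-1/2}\max_{u\le t_k}\max_{\pm}\Big|\sum_{s\le u}(\pm1)^sw_s\Big|.$$
The following is an almost sure central limit theorem of the kind proved by Lacey and Philipp (1990).

**Lemma 5.** W.p. 1, $\limsup_m m^{-1}\sum_{k<m}Y_k^3\le C$, and the empirical law of $Z_{t_0},\dots,Z_{t_{m-1}}$ converges weakly on $\mathbb B$ to the law of $Z$.

*Proof.* For $k\ge1$ let $u_k=\lfloor t_k/k^2\rfloor$. Define $Y_k'$ and $Z_k'$ like $Y_k$ and $Z_{t_k}$, with $w_s$ replaced by $\varepsilon_s\mathbf 1\{s>u_k\}$. At each lag, the replacement removes at most $u_k$ martingale differences, and terms involving $\mu$ that are bounded in $L^2$. Doob's and Minkowski's inequalities give
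$$\mathbb E(Y_k-Y_k')^2+\mathbb E|Z_{t_k}-Z_k'|_*^2\le C(1+u_k)/t_k.$$
This is summable, so it suffices to treat the primed variables.

Burkholder's inequality gives $\mathbb E[(Y_k')^a|\mathcal F_{u_k}]\le C$. In particular, $Y_k'\le k^{1/4}$ eventually, w.p. 1.

Given $\mathcal F_{u_k}$, the later innovations satisfy Assumption 1 with the same constants. Along any sequence of such conditional laws, the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) applies to finitely many coordinates of $Z_k'$. Indeed, Lyapunov's condition holds, and the conditional covariance matrix tends to the identity in $L^2$. The remaining coordinates are uniformly small in mean for the norm $|\cdot|_*$. Hence $\mathbb E[\phi(Z_k')|\mathcal F_{u_k}]\to\mathbb E\phi(Z)$, w.p. 1, for each bounded Lipschitz $\phi\ge0$.

Let $\zeta_k$ be either $\phi(Z_k')$ or $\min(Y_k',k^{1/4})^3$. Then $\mathbb E\zeta_k^2=O(k^{1/2})$. The centred variables $\zeta_k-\mathbb E[\zeta_k|\mathcal F_{u_k}]$ with indices $k<l$ are orthogonal when $t_{k+1}\le u_l$, which holds if $l-k\ge C_\eta\log l$. Their average over $k<m$ therefore has variance $O(m^{-1/2}\log m)$. It tends to zero w.p. 1 along $m=i^3$. Since $\zeta_k\ge0$, the resulting limits and bounds for the averages of $\zeta_k$ extend to all $m$. A countable convergence-determining family of functions $\phi$ completes the proof. ∎

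Let $\rho_1<\bar\rho$. If $h=P/V\in\mathcal R_d(\rho_1)$, the coefficients of $P=Vh$ are at most $C\|h\|_d$. Therefore
$$|h_j|\le C\bar\rho^{\,j}\|h\|_d,\qquad|\langle h,x\rangle|\le C\|h\|\,|x|_*. \tag{8}$$
The averages in (1) are bounded in modulus by $t^{-1}\sum_{s\le t}w_s^2$. By dominated convergence, w.p. 1 we have $|Z_t|_*=o(\sqrt t)$ and
$$N_t(h)=(1+o(1))\,t\|h\|^2\quad\text{uniformly on }\mathcal R_d(\rho_1). \tag{9}$$

For the rest of this section, assume that $r=0$ or $\rho<1$. Choose $\rho_0<\rho_1<\bar\rho<1$, with $\rho_1>\rho$ if $r\ge1$. By Lemma 2, every $h\in\mathcal H$ with $\|h\|_d$ small lies in $\mathcal R_d(\rho_1)$. This includes $\hat h_t$ for large $t$. Define the cone
$$\mathcal C=\Big\{\frac P{A_0B_0U}:\ P(0)=0,\ \deg P\le p+q-r,\ U\in\mathcal U\Big\}.$$
This local geometry is familiar from likelihood ratio theory for overfitted ARMA models (Hannan, 1980; Veres, 1987; Dacunha-Castelle and Gassiat, 1999).

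**Lemma 6.** As $\|h\|\to0$ in either of the sets $\mathcal H$ and $\mathcal C$, the distance from $h$ to the other set is $o(\|h\|)$.

*Proof.* Let $h_i=P_i/(A_0B_i)\to0$ in $\mathcal H$. By (2), $\deg P_i\le\max(p+q_0,q+p_0)=p+q-r$. By Lemma 2 we may pass to a subsequence on which $B_i\to B_0U$, with $U\in\mathcal U$. Then $P_i/(A_0B_0U)\in\mathcal C$. It equals $h_i$ times $B_i/(B_0U)$, and this multiplier tends to $1$ in $\ell^1$.

Conversely, consider the linear map $(A',B')\mapsto B'A_0-A'B_0$ on pairs of polynomials that vanish at $0$ and have degrees at most $p$ and $q$. Its kernel consists of the pairs $(A_0U',B_0U')$ with $U'(0)=0$ and $\deg U'\le r$. Its image thus has dimension $p+q-r$, and consists of all the numerators allowed in $\mathcal C$. Fix a linear right inverse $P\mapsto(A_P,B_P)$.

Given $h=P/(A_0B_0U)\in\mathcal C$ and $\gamma\in(0,1)$, put $U_\gamma(z)=U(\gamma z)$ and
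$$\theta=(A_0U_\gamma+A_P,\ B_0U_\gamma+B_P).$$
The coefficients of $P$ are $O(\|h\|)$. Hence $\theta\in\Theta$ for small $\|h\|$, uniformly in $U\in\mathcal U$. Moreover,
$$h_\theta=h\cdot\frac{B_0U}{B_0U_\gamma+B_P},\qquad\|h_\theta-h\|\le C(1-\gamma+\|h\|)\,\|h\|.$$
Let $\|h\|\to0$ and then $\gamma\to1$. ∎

For $U\in\mathcal U$, let $\mathcal T_U=\{P/U:P(0)=0,\ \deg P\le r\}$, and define
$$\kappa_r(\rho)=\mathbb E\sup\{\langle v,Z\rangle^2:\ v\in\mathcal T_U,\ U\in\mathcal U,\ \|v\|\le1\}. \tag{10}$$
This constant depends only on $r$ and $\rho$. It is finite by (8), and $\kappa_0(\rho)=0$. Taking $U=1$ shows that $\kappa_r(\rho)\ge r$.

**Theorem 1.** Suppose that $r=0$, or that $r\ge1$ and $\rho<1$. Then, w.p. 1,
$$\lim_{n\to\infty}\frac{R_n}{\log n}=p+q-2r+\kappa_r(\rho).$$

*Proof.* Put $\Phi(x)=\sup\{\langle v,x\rangle^2:v\in\mathcal C,\ \|v\|\le1\}$. By (8), $\sqrt\Phi$ is Lipschitz on $\mathbb B$. Since $\mathcal C$ is a symmetric cone,
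$$\Phi(x)=\sup_{v\in\mathcal C}\{2\langle v,x\rangle-\|v\|^2\}.$$

*Step 1: the size of the estimate.* From $G_t\ge0$, (8) and (9), we get
$$\sqrt t\,\|\hat h_t\|\le C|Z_t|_*\quad\text{for large }t. \tag{11}$$
By Lemma 6, there is $v_t\in\mathcal C$ within $o(|Z_t|_*)$ of $\sqrt t\,\hat h_t$. Applying (8) to the difference, and using (9), gives
$$G_t=2\langle v_t,Z_t\rangle-\|v_t\|^2+o(|Z_t|_*^2)\le\Phi(Z_t)-\big(\|v_t\|-\sqrt{\Phi(Z_t)}\big)^2+o(|Z_t|_*^2).$$
The other half of Lemma 6 gives $G_t\ge\Phi(Z_t)-o(|Z_t|_*^2)$. Therefore
$$t\|\hat h_t\|^2=\Phi(Z_t)+o(|Z_t|_*^2). \tag{12}$$

*Step 2: frozen forecasts.* By (9) and (12),
$$F_k=N_{t_{k+1}}(\hat h_{t_k})-N_{t_k}(\hat h_{t_k})=\eta\,\Phi(Z_{t_k})+o(Y_k^2).$$
Lemma 5 supplies both weak convergence and uniform integrability. Hence
$$\frac1{\log t_m}\sum_{k<m}F_k\to\frac{\eta}{\log(1+\eta)}\,\mathbb E\Phi(Z). \tag{13}$$

*Step 3: running forecasts.* For $t\in I_k$ and large $k$, (8) and (11) give
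$$\hat g_t^2+f_t^2\le Ct_k^{-1}Y_k^2\sum_j\bar\rho^{\,j}w_{t-j}^2.$$
By (1) and dominated convergence, $\sum_{t\in I_k}(\hat g_t^2+f_t^2)\le C\eta Y_k^2$ for large $k$. Thus $D_k\le C\eta Y_k^2$, and Lemma 5 gives $T_{t_m}\le C\log t_m$ for large $m$.

Now $D_k\le\min(D_k,\delta^2)+D_k^{3/2}/\delta$. Propositions 2(ii) and 3, with Lemma 5, yield
$$\limsup_m\frac1{\log t_m}\sum_{k<m}D_k\le C(\delta+\eta^{1/2}/\delta). \tag{14}$$
For small $\eta$ take $\delta=\eta^{1/4}$. The triangle inequality gives
$$\Big|T_{t_m}^{1/2}-\Big(\sum_{k<m}F_k\Big)^{1/2}\Big|\le\Big(\sum_{k<m}D_k\Big)^{1/2}+O(1).$$
The sequence $T_n$ is non-decreasing and $\log t_{m+1}\sim\log t_m$. Letting $\eta\to0$ along a sequence in (13) and (14), we conclude that $T_n/\log n\to\mathbb E\Phi(Z)$. By (5), the same holds for $R_n$.

*Step 4: the constant.* Put $V_0=A_0B_0$ and $l=p+q-2r\ge\deg V_0$. Let $\mathcal T^0=\{P/V_0:P(0)=0,\ \deg P\le l\}$. The filter $\Psi(z)=z^lV_0(1/z)/V_0(z)$ has modulus one on the unit circle, so multiplication by $\Psi$ is an isometry of $\ell^2$.

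For $v\in\mathcal T_U$ and $P/V_0\in\mathcal T^0$, the inner product $\langle\Psi v,P/V_0\rangle$ is the mean over the circle of $v(z)z^lP(1/z)/V_0(z)$. This function is analytic on the closed disc and vanishes at the origin, so the inner product is zero. Counting dimensions gives
$$\mathcal C=\bigcup_{U\in\mathcal U}(\mathcal T^0\oplus\Psi\mathcal T_U).$$
The Gaussian processes $v\mapsto\langle\Psi v,Z\rangle$ and $v\mapsto\langle v,Z\rangle$ have the same law. Hence $\mathbb E\Phi(Z)=l+\kappa_r(\rho)$. ∎

**Remark 1.** Step 1 says that in-sample gain and out-of-sample loss agree to first order. At a fixed sample size, this symmetry is known for singular models (Watanabe, 2009). Proposition 3 turns it into a statement about the forecasts actually made along one trajectory.

## 5 Asymptotics up to the Unit Circle

We now take $\rho=1$ and $r\ge1$. Approximation (9) is no longer available, because the memory of a fitted filter can be comparable to the sample size. We show instead that least squares leaves each of the sets
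$$\mathcal H_t(K)=\{h\in\mathcal H:\ t\|h\|_t^2\le K\}.$$
In Sections 5.1 and 5.2, $K$ and $\eta$ are fixed, and constants may depend on $K$. Densities refer to sets of block indices $k$.

### 5.1 One Redundant Factor

**Proposition 4.** If $r=1$, then w.p. 1 the set $\{k:\hat h_{t_k}\in\mathcal H_{t_k}(K)\}$ has density zero.

*Proof.* For $\beta\in(0,1)$, consider the unit vector $v_\beta=\sqrt{1-\beta^2}\,z/(1-\beta z)$. All its small multiples belong to $\mathcal H$. Using the multiple $\langle v_\beta,Z_t\rangle/\sqrt t$ and (9), we get
$$G_t\ge(1-o(1))\langle v_\beta,Z_t\rangle^2.$$
For fixed $\beta$, $\langle v_\beta,v_{\beta'}\rangle\to0$ as $\beta'\to1$. We can therefore choose arbitrarily many nearly independent standard normal variables $\langle v_\beta,Z\rangle$. Apply Lemma 5 with $\bar\rho$ larger than the chosen values of $\beta$. It shows that $\{k:G_{t_k}\le x\}$ has density zero for every $x$.

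Now fix $\rho_0<\rho_1<\rho_2<\bar\rho<1$. By Lemma 5, $\{k:Y_k>x\}$ has upper density at most $C/x^3$. It therefore suffices to prove that, for large $t=t_k$,
$$\hat h_t\in\mathcal H_t(K)\quad\Longrightarrow\quad G_t\le C(1+Y_k^2). \tag{15}$$

If $\hat h_t\in\mathcal R_d(\rho_2)$, this follows from $G_t\le2S_t(\hat h_t)$ and (8). Otherwise Lemma 2 gives $\hat h_t=P/\{(1-\beta z)V_1\}$, where $\beta$ is real, $\rho_2<|\beta|\le1$ and $\operatorname{rad}V_1\le\rho_1$. The coefficients of $P$ are $O(t^{-1/2})$. Partial fractions give
$$\hat h_t=h'+h'',\qquad h''=\frac{\gamma z}{1-\beta z},\qquad\gamma=\frac{\beta P(1/\beta)}{V_1(1/\beta)}=O(t^{-1/2}),$$
where $h'\in\mathcal R_d(\rho_1)$ and $\|h'\|\le Ct^{-1/2}$. Hence, for a constant $K'\ge1$,
$$t\gamma^2\sum_{j=0}^{t-1}\beta^{2j}\le K'. \tag{16}$$
Write $S=S_t(h'')$ and $N=N_t(h'')$. By (8),
$$G_t\le2S+CY_k. \tag{17}$$
It remains to bound $S$, which we may assume positive.

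Put $X_s=\sum_{j\ge1}\beta^{j-1}w_{s-j}$, so that $g_s(h'')=\gamma X_s$. Squaring $X_{s+1}=\beta X_s+w_s$ and summing gives
$$(1-\beta^2)\sum_{s\le t}X_s^2+X_{t+1}^2=2\beta\sum_{s\le t}w_sX_s+\sum_{s\le t}w_s^2. \tag{18}$$

Suppose first that $t(1-\beta^2)<128K'$. Then (16) gives $|\gamma|\le C/t$. Summation by parts gives $|X_s|\le2\sqrt t\,Y_k$ for $s\le t+1$. By (18), $S\le C(1+Y_k^2)$.

Suppose instead that $t(1-\beta^2)\ge128K'$. Then $\beta^{2t}\le1/2$, and (16) gives
$$\frac{t\gamma^2}{1-\beta^2}\le2K',\qquad\frac{|\gamma|}{1-\beta^2}\le\frac18.$$
Multiplying (18) by $\gamma^2/(1-\beta^2)$, we obtain $N\le S/4+C$. Also $|\beta+2\gamma|\le1$. The parameter
$$\big(A_0\cdot(1-(\beta+2\gamma)z),\ \ B_0\cdot(1-\beta z)\big)$$
thus belongs to $\Theta$, and its filter is $2h''$. Hence $G_t\ge4S-4N\ge3S-C$. Together with (17), this gives $S\le C(1+Y_k)$.

In both cases (15) follows from (17). ∎

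### 5.2 Several Redundant Factors

Let $r\ge2$ and $J=\lfloor r/2\rfloor$. The model can now remove $J$ peaks of the periodogram. We show that no filter in $\mathcal H_t(K)$ does as well.

The first half of the next proof is a version of the classical lower bound for the maximum of the periodogram (An et al., 1983). We prove it under Assumption 1 by a truncated second moment argument.

**Lemma 7.** W.p. 1, $\liminf_kG_{t_k}/\log t_k\ge2J$.

*Proof.* Write $t=t_k$. For Fourier frequencies $\omega=2\pi j/t\in(0,\pi)$, the vectors $v_\omega=\sqrt{2/t}\,(\cos s\omega)_{s\le t}$ are orthonormal. Put $\xi_\omega=\langle v_\omega,\bar w\rangle$. Fix $\delta\in(0,1/2)$, let $\lambda=\{2(1-2\delta)\log t\}^{1/2}$, and define
$$L_\omega=\exp(\lambda\xi_\omega-\lambda^2/2)\,\mathbf 1\{|\xi_\omega-\lambda|\le\delta\lambda\}.$$
By Lemma 3(i), for $\omega\ne\omega'$ and $|x|,|x'|\le2\lambda$,
$$\mathbb E\,e^{x\xi_\omega+x'\xi_{\omega'}}=e^{(x^2+x'^2)/2}(1+O(t^{-c})).$$
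Take $x=(1\pm\delta)\lambda$ and $x'=0$. Chernoff's bound shows that the truncation in $L_\omega$ removes a mean of order at most $e^{-\delta^2\lambda^2/2}$. Also $L_\omega\le t^{1-4\delta^2}$. With $c$ depending on $\delta$, we thus have
$$\mathbb EL_\omega=1+O(t^{-c}),\qquad\mathbb EL_\omega L_{\omega'}\le1+O(t^{-c}),\qquad\mathbb EL_\omega^2\le2t^{1-4\delta^2}.$$

Split the frequencies into $J$ groups of size of order $t$. In each group, the average of the $L_\omega$ has mean tending to one and variance $O(t^{-c})$. This is summable along $t_k$. So, w.p. 1, for large $k$ there are distinct frequencies $\omega_1,\dots,\omega_J$ such that $\xi_j:=\langle v_{\omega_j},w\rangle$ satisfies $|\xi_j-\lambda|\le\delta\lambda$.

Put $\ell=\sqrt{\log t}$ and $\beta=1-\ell/t$. Consider the notch filter
$$W(z)=\prod_{j=1}^J\prod_\pm\frac{1-e^{\pm i\omega_j}z}{1-\beta e^{\pm i\omega_j}z}.$$
We have $1-W\in\mathcal H$, since $2J\le r$ and $\rho_A\ge1$. We also write $W$ for the corresponding $t\times t$ Toeplitz matrix.

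Each factor of $W$ has coefficients of $\ell^1$-norm $2$. Its squared modulus on the circle is at most $1/\beta$, because $|1-\beta\zeta|^2=(1-\beta)^2+\beta|1-\zeta|^2$ for $|\zeta|=1$. Hence
$$Q=\beta^{-2J}I-W^\top W\succeq0.$$
The factor with frequency $\omega$ maps the sequence $(e^{is\omega})_{s\ge1}$ to one of squared norm $(1-\beta^2)^{-1}\le t/\ell$. Consequently, the vector $x_j=W^\top Wv_{\omega_j}$ has norm at most $C\ell^{-1/2}$ and entries at most $Ct^{-1/2}$.

As the frequencies vary, there are at most $Jt^J$ such vectors. Apply Lemma 3(i) to $\pm\sqrt{\ell\log t}\,x_j$ and take a union bound. W.p. 1, for large $k$, all these vectors satisfy $|\langle w,x_j\rangle|\le C\sqrt{(\log t)/\ell}$.

Let $v=\sum_j\xi_jv_{\omega_j}$, so that $\langle w,v\rangle=\|v\|^2=\sum_j\xi_j^2$. Since $Q\succeq0$,
$$w^\top Qw\ge2w^\top Qv-v^\top Qv\ge\sum_j\xi_j^2-2\sum_j\xi_j\langle w,x_j\rangle=\sum_j\xi_j^2-o(\log t).$$
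Finally,
$$G_t\ge\|w\|^2-\|Ww\|^2=w^\top Qw-(\beta^{-2J}-1)\|w\|^2=w^\top Qw-O(\ell).$$
Thus $\liminf_kG_{t_k}/\log t_k\ge2J(1-\delta)^2(1-2\delta)$. Let $\delta\to0$. ∎

**Lemma 8.** Put $\gamma=e^{-2K}/4$. W.p. 1,
$$\limsup_k\frac1{\log t_k}\sup_{h\in\mathcal H_{t_k}(K)}M_{t_k}(h)\le2J(1-\gamma).$$

*Proof.* For large $t$, Lemmas 1(ii) and 2 provide a net in $\mathcal H_t(K)$ of radius $t^{-1/2}(\log t)^{-3}$ and size at most $t^J(\log t)^C$. By Proposition 1(ii)–(iii), applied in $\mathcal R_{2d}$, passing to the nearest net point changes $M_t$ by $o(1)$.

Fix a net point and let $H$ be its Toeplitz matrix. Its rows and columns have norm at most $\sqrt{K/t}$, and $\|H\|\le\sqrt K$. If $e=(I-H)x$, then
$$x_s^2\le2e_s^2+\frac{2K}t\sum_{u<s}x_u^2.$$
The discrete Gronwall inequality gives $\|x\|^2\le2e^{2K}\|e\|^2$. Thus $M(H)=w^\top Ew$, where
$$E=H+H^\top-H^\top H=I-(I-H)^\top(I-H)\preceq(1-2\gamma)I.$$

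Put $\vartheta=1/(1-\gamma)$. Then $\Sigma=(I-\vartheta E)^{-1}$ is positive definite, with $\|\Sigma\|+\|\Sigma^{-1}\|\le C$. The rows of $E$ have norm $O(t^{-1/2})$, and its diagonal entries are $O(1/t)$. The identities
$$\Sigma-I=\vartheta E\Sigma=\vartheta E+\vartheta^2E\Sigma E$$
show that $\Sigma-I$ has the same two properties.

Regard $\Sigma$ as a covariance matrix and regress each coordinate on its predecessors. This gives
$$\Sigma^{-1}=(I-H')^\top\Lambda^{-1}(I-H').$$
Here $\Lambda$ is diagonal, with $\Lambda_{ss}\le\Sigma_{ss}\le1+C/t$. The matrix $H'$ is strictly lower triangular, and its $s$-th row $\Sigma_{s,<s}(\Sigma_{<s,<s})^{-1}$ has norm $O(t^{-1/2})$. Therefore
$$\vartheta M(H)=\|w\|^2-w^\top\Sigma^{-1}w\le(1-C/t)M(H')+C\|w\|^2/t. \tag{19}$$

Fix $\delta>0$. By Lemma 3(iii), the probability that $\Omega_t$ holds and $M(H')\ge2(J+\delta)\log t$ for some net point is at most $t^{-\delta}(\log t)^C$. This is summable along $t_k$. Use (19) and (1), and let $\delta\to0$. ∎

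Comparing the two lemmas gives the following.

**Proposition 5.** If $r\ge2$, then w.p. 1 we have $\hat h_{t_k}\notin\mathcal H_{t_k}(K)$ for all large $k$.

### 5.3 Growth of the Regret

**Theorem 2.** If $r\ge1$ and $\rho=1$, then $R_n/\log n\to\infty$, w.p. 1.

*Proof.* Fix $\eta$ and put $l_k=\lfloor(t_{k+1}-t_k)/2\rfloor$. By Lemma 1(i), for large $k$,
$$l_k\|\hat h_{t_k}\|_{l_k}^2\ge c_\eta\,t_k\|\hat h_{t_k}\|_{t_k}^2.$$
Apply Proposition 4 or 5 with $K=2/c_\eta$. W.p. 1, the left side is at least $2$ on a set of $k$ of density one. For those $k$, Lemma 4 gives $\mathbb P[F_k\ge1|\mathcal F_{t_k}]\ge c_0$. By the martingale strong law,
$$\liminf_m m^{-1}\#\{k<m:F_k\ge1\}\ge c_0.$$

If $F_k\ge1$, then either $D_k\ge1/4$ or $\sum_{t\in I_k}\hat g_t^2\ge1/4$. Proposition 3 with $\delta=1/24$ therefore gives
$$\#\{k<m:F_k\ge1\}\le C(G_{t_m}+T_{t_m})+O(1).$$
Since $G_t\le C\log t$ for large $t$, and $T_n$ is non-decreasing,
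$$\liminf_n\frac{T_n}{\log n}\ge\frac{c}{\log(1+\eta)}-C.$$
Neither constant depends on $\eta$ or $K$. Let $\eta\to0$ along a sequence and use (5). ∎

## 6 PLS Consistency Properties

We return to a general $\sigma^2$ and compare several models.

**Definition 1.** Let $\mathcal M$ be a finite set of pairs of non-negative integers containing $(p_0,q_0)$. Let $(\hat p_n,\hat q_n)$ minimise $\mathrm{PLS}_n(p,q)$ over $\mathcal M$, with ties broken arbitrarily. PLS is *strongly consistent* if, w.p. 1, $(\hat p_n,\hat q_n)=(p_0,q_0)$ for all large $n$.

**Theorem 3.** Under Assumptions 1–3, PLS is strongly consistent. More precisely, with $r=\min(p-p_0,q-q_0)$ and $\kappa_r(\rho)$ as in (10), w.p. 1,
$$\lim_{n\to\infty}\frac{\mathrm{PLS}_n(p,q)-\sum_{t\le n}\varepsilon_t^2}{\sigma^2\log n}=
\begin{cases}
+\infty,&r<0,\\
p+q,&r=0,\\
p+q-2r+\kappa_r(\rho),&r\ge1,\ \rho<1,\\
+\infty,&r\ge1,\ \rho=1.
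\end{cases}$$

*Proof.* If $r<0$, then (6) and Proposition 2(i) give $R_n\ge-G_n-O(1)\ge cn-O(1)$. The other cases are Theorems 1 and 2, after rescaling by $\sigma$.

At the true orders the limit is $p_0+q_0$. For any other pair with $r\ge0$, the inequality $\kappa_r(\rho)\ge r$ shows that the limit is at least
$$p+q-r=p_0+q_0+\max(p-p_0,\,q-q_0)\ge p_0+q_0+1.$$
Each of the finitely many competitors therefore eventually has a strictly larger PLS than the true model. ∎

**Remark 2.** For $r=1$, the unit vectors in (10) are $\pm\sqrt{1-\beta^2}\,z/(1-\beta z)$ with $|\beta|\le\rho$. Substituting $\beta=\tanh s$ gives
$$\kappa_1(\rho)=\mathbb E\max_{|s|\le\operatorname{artanh}\rho}X(s)^2,$$
where $X$ is the centred stationary Gaussian process with covariance $1/\cosh(s-s')$.

## 7 Conclusions and Remarks

PLS, computed with the exact sequential least squares fit, identifies the orders of an ARMA process almost surely. No modification of the criterion is needed to deal with cancelling factors or with fitted zeros near the unit circle.

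In identifiable models PLS charges $\sigma^2\log n$ per parameter, which matches BIC (Wei, 1992; Gerencsér, 1994). Theorem 3 shows that this correspondence breaks down when both orders are too large. A redundant common factor of degree $r$ is charged $\kappa_r(\rho)\sigma^2\log n$ in place of $2r\sigma^2\log n$. On the full invertibility region, its charge exceeds every multiple of $\log n$.

We have not determined the exact growth rate in Theorem 2. Our results also assume a fixed finite set of candidate orders, scalar observations and a correctly specified model. Proposition 3 uses the ARMA structure only to ensure that minimisers exist and that $\hat g_t-f_t\to0$. It is therefore available for other non-convex least squares problems with these two properties.
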